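\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathcal{S}(\mathbb{R}^N)}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Multiplicity-free multipliers for the Dunkl transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the Dunkl multipliers which, for all root systems, are bounded on $L^p$ uniformly in the multiplicity function. Up to the endpoint, they are the bounded holomorphic functions on an explicit complex cone depending only on $|1-2/p|$.
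\end{abstract}
\maketitle

\section{Introduction}
On the Euclidean space $\R^N$, Mikhlin's theorem says that the operator $F(-i\nabla)$ is bounded on $L^p$, $1<p<\infty$, whenever
\begin{equation}\label{mik}
|\partial^\beta F(\xi)|\leq C_\beta|\xi|^{-|\beta|}
\end{equation}
for sufficiently many $\beta$. The Riesz transforms are the first examples. On a noncompact symmetric space smoothness is not enough: Clerc and Stein \cite{CS} showed that an $L^p$ multiplier must be holomorphic in a tube of width proportional to
$$\tau_p=|1-2/p|.$$
We show in this paper that a phenomenon of the second kind governs the Dunkl transform, as soon as one asks for constants that do not depend on the multiplicity.

Dunkl's operators $T_1,\dots,T_N$ \cite{D} are commuting deformations of the partial derivatives, attached to a finite reflection group $G$ and a multiplicity function $k\geq0$. After the work of Thangavelu and Xu \cite{TX} on the line, Amri and Sifi \cite{AS} proved the $L^p$-boundedness of the associated Riesz transforms. Dziuba\'nski and Hejna \cite{DH} obtained a multiplier theorem of H\"ormander type, and Chang, Li, Wen and Wu \cite{CLWW} reached the $L^2$-Sobolev threshold of half the homogeneous dimension. These proofs use the doubling property, so their constants depend on $k$. The smoothness required of the symbol also grows with $k$.

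For the Riesz transforms, the dependence on $k$ has been made explicit. Hejna \cite{H} found bounds which are linear in $k$. D'Emilio and Wick \cite{DW} reduced the growth to $k^{1/2}$ for each transform. Bounds independent of $k$ are obtained in these papers for $G$-invariant functions, and in \cite{DW} for $N=1$. Radial symbols fall under the theorem of Carbonaro and Dragi\v{c}evi\'c \cite{CD} on symmetric contraction semigroups, and product systems such as $G=\mathbb{Z}_2^N$ were studied by Wr\'obel \cite{W}. To our knowledge, no multiplier theorem uniform in $k$ has been published for non-radial symbols and general $G$.

Put $D=-i(T_1,\dots,T_N)$. Let $F$ be bounded and continuous on $\R^N\setminus\{0\}$. We call $F$ a \emph{multiplicity-free $L^p$ multiplier} if, for all root systems in $\R^N$ and all $k\geq0$, the norm of $F(D)$ on $L^p$ has a bound which depends on these data only through the order of $G$. For $0<\tau<1$, let $\Omega_\tau$ be the set of $\xi+i\eta\in\C^N$ such that
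\begin{equation}\label{Om}
|\xi|^2-|\eta|^2>\frac{\ip{\xi}{\eta}^2}{v^2}+\Big(\frac1{\tau^2}-1\Big)v^2\qquad\text{for some }v>|\eta|.
\end{equation}
This cone lies between $\{|\eta|<\tau|\xi|/2\}$ and $\{|\eta|<\tau|\xi|\}$. Our main result (Theorems \ref{suff} and \ref{nec}) gives, for each $0<\tau_0\leq1$, the following equivalence.
\begin{quote}
\emph{$F$ is a multiplicity-free $L^p$ multiplier for all $p$ with $\tau_p<\tau_0$ if and only if $F$ has a bounded holomorphic extension to $\Omega_\tau$ for all $\tau<\tau_0$.}
\end{quote}
Holomorphy is already forced by a single irreducible root system (Theorem \ref{irr}). For such a system, $F(D)$ is bounded uniformly in $k$ on some $L^p$, $p\neq2$, exactly when (\ref{mik}) holds for all $\beta$ with $C_\beta=C^{|\beta|+1}\beta!$. As applications, the Riesz transforms of every order are bounded uniformly in $k$, and we find the exact threshold in $p$ for uniform second order elliptic estimates.

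We use neither Dunkl translations nor kernel estimates. Sufficiency comes from the joint numerical range of $(\Delta_k,D)$ on $L^2$ with a superharmonic weight, combined with a Cauchy--Fantappi\`e formula. For necessity we let $k\to\infty$. The Dunkl operators then become commuting matrices, of the type of the Lax matrix in \cite{M}, and the dihedral groups show that no part of $\Omega_\tau$ can be omitted.

The paper is organized as follows. Section 2 collects facts from Dunkl analysis and elementary properties of $\Omega_\tau$. Section 3 contains the multiplier theorem. Section 4 contains the converse theorems and the applications. The constants $C$ and $c$ may change between occurrences, but they never depend on $k$.

\section{Preliminaries}
For the facts from Dunkl theory recalled here, see \cite{D,J,R1,R2}. We extend the scalar product $\ip{\cdot}{\cdot}$ bilinearly to $\C^N$ and write $\zeta^2=\ip\zeta\zeta$. The Hermitian norm is $|\zeta|$.

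Let $R\subset\R^N$ be a reduced root system, not necessarily spanning, with $|\alpha|^2=2$ for $\alpha\in R$. Let $R_+$ be a positive subsystem, $G$ the group generated by the reflections $\sigma_\alpha$, and $k:R\to[0,\infty)$ a $G$-invariant function. We set
$$T_jf(x)=\partial_jf(x)+\sum_{\alpha\in R_+}k(\alpha)\alpha_j\frac{f(x)-f(\sigma_\alpha x)}{\ip\alpha x},\qquad \Delta_k=\sum_{j=1}^NT_j^2,$$
and $dm_k=w_k\,dx$ with $w_k(x)=\prod_{\alpha\in R_+}|\ip\alpha x|^{2k(\alpha)}$. The norm of $L^p(m_k)$ is $\norm{\cdot}_{p,k}$, and $(\cdot,\cdot)$ denotes an $L^2$ inner product.

The Dunkl transform $\mathcal F_k$ is unitary on $L^2(m_k)$, is an automorphism of $\Sch$, and turns $D_j=-iT_j$ into multiplication by $\xi_j$. For bounded $F$ we put $F(D)=\mathcal F_k^{-1}F\mathcal F_k$. We write $\norm{F}_{p,R,k}$ for the norm of this operator on $L^p(m_k)$. We shall use the following facts.
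\begin{itemize}
\item[(i)] If $\varphi$ is $G$-invariant, then $T_j(\varphi u)=\varphi T_ju+u\,\partial_j\varphi$, and $\Delta_k\varphi=w_k^{-1}\operatorname{div}(w_k\nabla\varphi)$. For $u\in\Sch$,
\begin{equation}\label{en}
\sum_j\norm{T_ju}_{2,k}^2=\int\Big(|\nabla u|^2+\sum_{\alpha\in R_+}k(\alpha)\frac{|u-u\circ\sigma_\alpha|^2}{\ip\alpha x^2}\Big)dm_k .
\end{equation}
\item[(ii)] Off the mirrors, with $\sigma_\alpha$ acting by composition,
\begin{equation}\label{gauge}
\begin{aligned}
w_k^{1/2}T_jw_k^{-1/2}&=\partial_j-\sum_{\alpha\in R_+}\frac{k(\alpha)\alpha_j}{\ip\alpha x}\sigma_\alpha,\\
w_k^{1/2}\Delta_kw_k^{-1/2}&=\Delta-2\sum_{\alpha\in R_+}\frac{k(\alpha)(k(\alpha)-\sigma_\alpha)}{\ip\alpha x^2}.
\end{aligned}
\end{equation}
\item[(iii)] The operators $e^{t\Delta_k}$ form a symmetric Markov semigroup \cite{R1}. Put
$$f^*=\sup_{t>0}|e^{t\Delta_k}f|,\qquad \mathcal Gf=\Big(\int_0^\infty|t\Delta_ke^{t\Delta_k}f|^2\frac{dt}t\Big)^{1/2}.$$
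By Stein's theorems \cite[Chapters III and IV]{S1}, for $1<p<\infty$,
\begin{equation}\label{st}
\norm{f^*}_{p,k}+\norm{\mathcal Gf}_{p,k}\leq C_p\norm f_{p,k},
\end{equation}
where $C_p$ depends only on $p$.
\item[(iv)] For $t>0$ and $g\in O(N)$,
\begin{equation}\label{inv}
\norm{F(tg\,\cdot)}_{p,R,k}=\norm{F}_{p,gR,k\circ g^{-1}},\qquad \norm F_{p',R,k}=\norm F_{p,R,k}.
\end{equation}
The second identity holds because the isometry $f\mapsto\overline{f(-\,\cdot)}$ conjugates $F(D)$ into its adjoint.
\end{itemize}

For $0<\theta<1$, let $\mathcal C_\theta$ be the closure of the set of $(Q,y)\in\C\times\R^N$ such that
\begin{equation}\label{C}
\re Q>\frac{(\im Q)^2}{4v^2}+\Big(\frac1{\theta^2}-1\Big)v^2\qquad\text{for some }v>|y|.
\end{equation}
These conditions are convex in $(Q,y,v^2)$, so $\mathcal C_\theta$ is convex. It is invariant under $(Q,y)\mapsto(t^2Q,ty)$, it lies in $\{\re Q\geq0\}$, and it contains $[0,\infty)\times\{0\}$. We put
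$$Z_\theta=\{\zeta\in\C^N\setminus\{0\};\ (\zeta^2,\im\zeta)\in\mathcal C_\theta\},$$
which is a closed cone in $\C^N\setminus\{0\}$.

\begin{lemma}\label{geo}
Let $0<\theta<\tau<1$ and $\zeta=\xi+i\eta$.
\begin{itemize}
\item[(a)] $\Omega_\tau$ is an open cone. It is stable under $O(N)$ and under the maps $\xi+i\eta\mapsto\xi+is\eta$, $-1\leq s\leq1$.
\item[(b)] If $\zeta\in\Omega_\tau$, then $|\eta|<\tau|\xi|$ and $|\arg\zeta^2|<\arcsin\tau$. In particular $\re\zeta^2\geq c|\zeta|^2$ on $\Omega_\tau$.
\item[(c)] If $|\eta|<\tau|\xi|/2$, or if $\ip\xi\eta=0$ and $|\eta|<\tau|\xi|$, then $\zeta\in\Omega_\tau$.
\item[(d)] $\Omega_\theta\subset Z_\theta\subset\Omega_\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is clear from (\ref{Om}). The right side of (\ref{Om}) is at least $(\tau^{-2}-1)|\eta|^2$, and at least $2|\ip\xi\eta|(\tau^{-2}-1)^{1/2}$. This gives (b). For (c), take $v=\tau|\xi|/\sqrt2$ in the first case, and $v$ close to $|\eta|$ in the second.

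The first inclusion in (d) is the definition. Let $\zeta\in Z_\theta$. By (c) we may assume $\eta\neq0$. Passing to the limit in (\ref{C}), we find $v\geq|\eta|$ for which (\ref{Om}) holds with $\theta$ in place of $\tau$ and $\geq$ in place of $>$. With $\tau$ the inequality becomes strict, and we may then increase $v$ slightly.
\end{proof}
By (a), a function on $\R^N\setminus\{0\}$ has at most one holomorphic extension to $\Omega_\tau$.

\section{Holomorphic multipliers for the Dunkl transform}
In this section we fix $0<\theta<\tau<1$. Constants depend only on $N$, $\theta$, $\tau$, and on $p$ where it occurs.

Our basic estimate locates the joint numerical range of the Dunkl operators after conjugation by a weight. It combines Davies' exponential conjugation \cite{Da} with the classical derivation of a Hardy inequality from a positive supersolution.

\begin{proposition}\label{range}
Let $\lambda>0$, and let $\varphi\in\Sch$ be real and $G$-invariant, with
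\begin{equation}\label{ric}
\Delta_k\varphi+\frac2\theta|\nabla\varphi|^2\leq\frac{\theta\lambda}2 .
\end{equation}
Put $A_j=e^\varphi D_je^{-\varphi}=D_j+i\partial_j\varphi$. For $u\in\Sch$ with $\norm u_{2,k}=1$, let
$$Q=\sum_j(A_j^2u,u),\qquad z_j=(A_ju,u).$$
Then
$$\Big(Q+\frac\lambda2,\ \im z\Big)\in\mathcal C_\theta,\qquad \sum_j\norm{A_ju}_{2,k}^2\leq\frac4{1-\theta^2}\Big(\re Q+\frac\lambda2\Big).$$
\end{proposition}
\begin{proof}
Set
$$E=\sum_j\norm{D_ju}^2_{2,k},\qquad v=\norm{\,|\nabla\varphi|u}_{2,k},\qquad X=\int\bar u\,\ip{\nabla u}{\nabla\varphi}\,dm_k.$$
We have $\im z=\int|u|^2\nabla\varphi\,dm_k$, so $|\im z|\leq v$. Next,
$$\sum_j(T_ju,u\,\partial_j\varphi)=X+\sum_{\alpha\in R_+}k(\alpha)\int\frac{\ip\alpha{\nabla\varphi}}{\ip\alpha x}(u-u\circ\sigma_\alpha)\bar u\,dm_k .$$
The quotient under the integral is real and $\sigma_\alpha$-invariant, so each of these integrals is real. Therefore
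\begin{equation}\label{Q}
Q=\sum_j(D_ju+iu\,\partial_j\varphi,\ D_ju-iu\,\partial_j\varphi)=E-v^2+2i\im X.
\end{equation}
If $v=0$, then $X=0$ and the result follows. Assume $v>0$. Integration by parts and (\ref{ric}) give
$$\re X=-\frac12\int|u|^2\Delta_k\varphi\,dm_k\geq\frac{v^2}\theta-\frac{\theta\lambda}4 .$$
Hence
$$(\re X)^2\geq\frac{2v^2}\theta\re X-\frac{v^4}{\theta^2}\geq\frac{v^4}{\theta^2}-\frac{\lambda v^2}2.$$
On the other hand $|X|^2\leq Ev^2$, by the Cauchy--Schwarz inequality and (\ref{en}). It follows that
\begin{equation}\label{hardy}
E+\frac\lambda2\geq\frac{(\im X)^2}{v^2}+\frac{v^2}{\theta^2}.
\end{equation}
With (\ref{Q}) and $|\im z|\le v$, this proves the first assertion. By (\ref{hardy}), $v^2\leq\theta^2(E+\lambda/2)$. So $\re Q+\lambda/2\geq(1-\theta^2)(E+\lambda/2)$, while $\sum_j\norm{A_ju}^2_{2,k}\leq2E+2v^2\leq4(E+\lambda/2)$.
\end{proof}

We now attach a quadratic polynomial to each point of the open cone $U=\C^N\setminus(Z_\theta\cup\{0\})$.

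\begin{lemma}\label{sep}
There are smooth maps $a:U\to\C$ and $b:U\to i\R^N$, positively homogeneous of degrees $0$ and $1$, such that
\begin{equation}\label{sepi}
\re\big[a(\zeta)(Q-\zeta^2)+\ip{b(\zeta)}{z-\zeta}\big]\geq\tfrac12(|\zeta|^2+\re Q)
\end{equation}
whenever $\zeta\in U$, $z\in\C^N$ and $(Q,\im z)\in\mathcal C_\theta$.
\end{lemma}
\begin{proof}
Let $\zeta\in U$ with $|\zeta|=1$. The point $(\zeta^2,\im\zeta)$ lies outside the closed convex set $\mathcal C_\theta$. So there is a real affine function of $(Q,y)$ which vanishes at this point and is at least $2$ on $\mathcal C_\theta$. After adding $\re(Q-\zeta^2)$, it still vanishes there and is at least $1+\re Q$ on $\mathcal C_\theta$. With $y=\im z$, it has the form of the left side of (\ref{sepi}) for some $a\in\C$ and $b\in i\R^N$. The same $a$ and $b$ give (\ref{sepi}) at all nearby points of the unit sphere. Since (\ref{sepi}) is convex in $(a,b)$, we can patch these choices by a partition of unity. We then extend by homogeneity.
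\end{proof}

Put
$$q_\zeta(\xi)=a(\zeta)(\xi^2-\zeta^2)+\ip{b(\zeta)}{\xi-\zeta}.$$
For real $\xi$, (\ref{sepi}) gives
\begin{equation}\label{qlow}
\re q_\zeta(\xi)\geq\tfrac12(|\zeta|^2+|\xi|^2).
\end{equation}
By Lemma \ref{geo}(d) we may fix a smooth function $\chi:\C^N\setminus\{0\}\to[0,1]$, homogeneous of degree $0$, equal to $1$ near $Z_\theta$ and supported in $\Omega_\tau$. Let $\Gamma\subset U\cap\Omega_\tau$ be the support of $d\chi$, and let $dV$ be Lebesgue measure on $\C^N$. We obtain the following integral representation.

\begin{proposition}\label{rep}
There are continuous functions $\kappa_\beta$ on $\Gamma$, with $|\kappa_\beta(\zeta)|\leq C|\zeta|^{2N-|\beta|}$, such that the kernel
$$K_\zeta(\xi)=q_\zeta(\xi)^{-N}\sum_{|\beta|\leq N}\kappa_\beta(\zeta)\xi^\beta$$
has the following property. If $\Phi$ is holomorphic on $\Omega_\tau$ and $\Phi(\zeta)=O(\min(|\zeta|,|\zeta|^{-1}))$, then
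\begin{equation}\label{cf}
\Phi(\xi)=\int_\Gamma\Phi(\zeta)K_\zeta(\xi)\frac{dV(\zeta)}{|\zeta|^{2N}},\qquad\xi\in\R^N\setminus\{0\}.
\end{equation}
\end{proposition}
\begin{proof}
Let $0\leq\chi_1\leq1$ be smooth, homogeneous of degree $0$, equal to $1$ near $\Gamma$ and supported in $U$. Fix $\xi$ and put
$$s(\zeta)=\chi_1(\zeta)\big[a(\zeta)(\xi+\zeta)+b(\zeta)\big]+(1-\chi_1(\zeta))(\xi-\bar\zeta).$$
Then $\ip s{\xi-\zeta}=\chi_1q_\zeta(\xi)+(1-\chi_1)|\xi-\zeta|^2$. By (\ref{qlow}), its real part is at least $|\xi-\zeta|^2/4$. We identify $s$ with $\sum s_jd\zeta_j$ and set
$$\omega=\frac{s\wedge(\bar\partial s)^{N-1}}{\ip s{\xi-\zeta}^N}.$$
The Cauchy--Fantappi\`e--Leray formula \cite[Chapter 1]{HL} states that $\Phi(\xi)=c_N\int_{\partial O}\Phi\,\omega$ for every smoothly bounded open set $O\Subset\Omega_\tau$ containing $\xi$, with $c_N$ depending only on $N$.

Let $0\leq\psi_\varepsilon\leq1$ be a smooth function supported in $\varepsilon\leq|\zeta|\leq2/\varepsilon$, equal to $1$ for $2\varepsilon\leq|\zeta|\leq1/\varepsilon$, with $|d\psi_\varepsilon|\leq C/|\zeta|$. For small $\varepsilon$ we have $\chi\psi_\varepsilon=1$ near $\xi$. Apply the formula to $O=\{\chi\psi_\varepsilon>t\}$ and integrate over the regular values $t\in(0,1)$. By the coarea formula,
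$$\Phi(\xi)=-c_N\int\Phi\,(\psi_\varepsilon\,d\chi+\chi\,d\psi_\varepsilon)\wedge\omega .$$
Where $|\zeta|$ is comparable to $1/\varepsilon$ we have $|\omega|=O(\varepsilon^{2N-1})$. Where it is comparable to $\varepsilon$ we have $|\omega|=O(\varepsilon^{1-N})$. In both regions $\Phi=O(\varepsilon)$, so the term with $d\psi_\varepsilon$ tends to $0$.

Near $\Gamma$ we have $s=a(\xi+\zeta)+b$. This is affine in $\xi$ and homogeneous of degree $1$ in $(\zeta,\xi)$. So the coefficient of $d\chi\wedge s\wedge(\bar\partial s)^{N-1}$ is a polynomial in $\xi$ of degree at most $N$, homogeneous of degree $0$ in $(\zeta,\xi)$. Thus $-c_N\,d\chi\wedge\omega=K_\zeta(\xi)|\zeta|^{-2N}dV$ with $K_\zeta$ as stated. By (\ref{qlow}), $|K_\zeta(\xi)|\leq C$, and (\ref{cf}) follows by dominated convergence.
\end{proof}

By (\ref{qlow}), the operators $q_\zeta(D)^{-1}$ and $K_\zeta(D)$ preserve $\Sch$.

\begin{proposition}\label{wt}
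There are $c_0,C>0$ with the following property. Let $\zeta\in\Gamma$ and $0<\lambda\leq c_0|\zeta|^2$. Let $h\in\Sch$ be nonnegative and $G$-invariant, with $\Delta_kh\leq\lambda h$. Then
$$\int|K_\zeta(D)f|^2h^\theta\,dm_k\leq C\int|f|^2h^\theta\,dm_k,\qquad f\in\Sch.$$
\end{proposition}
\begin{proof}
For $\varepsilon>0$ the function $\varphi=\frac\theta2\log(1+h/\varepsilon)$ belongs to $\Sch$. It satisfies (\ref{ric}), because
$$\Delta_k\varphi+\frac2\theta|\nabla\varphi|^2=\frac\theta2\,\frac{\Delta_kh}{h+\varepsilon}.$$
We use the notation of Proposition \ref{range}, and apply (\ref{sepi}) to $(Q+\lambda/2,z)$. This gives
$$\re(q_\zeta(A)u,u)\geq\frac12\Big(|\zeta|^2+\re Q+\frac\lambda2\Big)-\frac{\lambda|a(\zeta)|}2 .$$
Choose $c_0$ with $c_0\sup_\Gamma|a|\leq1/2$. Then for all $u\in\Sch$,
$$\re(q_\zeta(A)u,u)\geq\frac{|\zeta|^2}4\norm u_{2,k}^2+\frac{1-\theta^2}8\sum_j\norm{A_ju}^2_{2,k}.$$
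The operator $q_\zeta(A)=e^\varphi q_\zeta(D)e^{-\varphi}$ is a bijection of $\Sch$. So we obtain the $L^2(m_k)$ bounds
$$\norm{q_\zeta(A)^{-1}}\leq C|\zeta|^{-2},\qquad\norm{A_jq_\zeta(A)^{-1}}\leq C|\zeta|^{-1}.$$
The $A_j$ commute. Hence $\norm{A^\beta q_\zeta(A)^{-N}}\leq C|\zeta|^{|\beta|-2N}$ for $|\beta|\leq N$, and $\norm{K_\zeta(A)}\leq C$. This is the asserted inequality with the weight $(h+\varepsilon)^\theta$. Let $\varepsilon\to0$.
\end{proof}

We can now prove the first half of the main result. The passage from weighted $L^2$ to $L^p$ follows the scheme of Stein's square function proof of Mikhlin's theorem \cite[Chapter IV]{S2}. See \cite{KW} for an abstract form of this scheme, and \cite{DKP} for weights defined through a Markov semigroup.

\begin{theorem}\label{suff}
Let $1<p<\infty$ and $\tau_p<\tau<1$. If $F$ is bounded and holomorphic on $\Omega_\tau$, then for every root system $R\subset\R^N$ and every $k\geq0$,
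$$\norm F_{p,R,k}\leq C\,|G|^{\tau_p/2}\sup_{\Omega_\tau}|F|,$$
where $C$ depends only on $N$, $p$ and $\tau$.
\end{theorem}
\begin{proof}
By Plancherel's theorem and (\ref{inv}) we may assume $p>2$. We also assume $|F|\leq1$. Fix $\theta\in(\tau_p,\tau)$, and let $r=1/\tau_p$, which is the exponent conjugate to $p/2$. For $f\in\Sch$ and $t>0$, put
$$f_t=t\Delta_ke^{t\Delta_k}f,\qquad F_t(\zeta)=F(\zeta)(t\zeta^2)^2e^{-t\zeta^2},$$
$$S_t=(1-t\Delta_k)^{-1}=\frac1t\int_0^\infty e^{-s/t}e^{s\Delta_k}\,ds.$$
Let $1/c_1=\int_0^\infty s^3e^{-3s}(1+s)^{-1}ds$. By Plancherel's theorem,
$$(F(D)f,u)=c_1\int_0^\infty(S_tF_t(D)f_t,u_t)\frac{dt}t,\qquad u\in\Sch.$$
By the Cauchy--Schwarz inequality, (\ref{st}) for $u$, and duality in $L^{p/2}(m_k)$, it is enough to prove that
\begin{equation}\label{goal}
\int_0^\infty\!\!\int|S_tF_t(D)f_t|^2\,W\,dm_k\frac{dt}t\leq C|G|^{1/r}\norm f_{p,k}^2
\end{equation}
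for every continuous, compactly supported $W\geq0$ with $\norm W_{r,k}=1$.

Approximating $\max_{g\in G}W(gx)^{1/\theta}$ from above, we find a $G$-invariant $H\in C_c^\infty(\R^N)$ with
$$H\geq0,\qquad W\leq H^\theta,\qquad\norm{H^\theta}_{r,k}\leq2|G|^{1/r}.$$
Fix $t>0$ and $\zeta\in\Gamma$. Put $\lambda=\min(1/t,c_0|\zeta|^2)$ and $h=S_{1/\lambda}H$. Then $h\in\Sch$ is nonnegative and $G$-invariant, and
$$\Delta_kh=\lambda(h-H)\leq\lambda h,\qquad S_tH\leq(t\lambda)^{-1}h,\qquad h\leq H^*.$$
Since $S_t$ is a symmetric Markov operator, Jensen's inequality gives $|S_tu|^2\leq S_t(|u|^2)$ and $S_t(H^\theta)\leq(S_tH)^\theta$. With Proposition \ref{wt}, we get
\begin{align*}
\int|S_tK_\zeta(D)f_t|^2W\,dm_k&\leq(t\lambda)^{-\theta}\int|K_\zeta(D)f_t|^2h^\theta\,dm_k\\
&\leq C(t\lambda)^{-\theta}\int|f_t|^2(H^*)^\theta\,dm_k .
\end{align*}
By Lemma \ref{geo}(b), $|F_t(\zeta)|\leq(t|\zeta|^2)^2e^{-ct|\zeta|^2}$. Hence
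$$\int_\Gamma|F_t(\zeta)|\,\min(1,c_0t|\zeta|^2)^{-\theta/2}\frac{dV(\zeta)}{|\zeta|^{2N}}\leq C,$$
uniformly in $t$. Formula (\ref{cf}) for $\Phi=F_t$ and Minkowski's inequality now yield
$$\int|S_tF_t(D)f_t|^2W\,dm_k\leq C\int|f_t|^2(H^*)^\theta\,dm_k .$$
So the left side of (\ref{goal}) is at most
$$C\int(\mathcal Gf)^2(H^*)^\theta\,dm_k\leq C\norm{\mathcal Gf}_{p,k}^2\norm{H^*}_{\theta r,k}^\theta .$$
Since $\theta r>1$ and $\norm H_{\theta r,k}^\theta\leq2|G|^{1/r}$, (\ref{goal}) follows from (\ref{st}).
\end{proof}

For radial symbols $F(\zeta)=\Phi(\zeta^2)$, it suffices by Lemma \ref{geo}(b) that $\Phi$ be bounded and holomorphic in a sector of half-angle greater than $\arcsin\tau_p$. This is the angle of Carbonaro and Dragi\v{c}evi\'c \cite{CD}.

\section{The converse theorems}
In this section $1<p<\infty$, $p\neq2$, and $F$ is bounded and continuous on $\R^N\setminus\{0\}$. We begin with a transference result. Like Igari's theorem for the Hankel transform \cite{I}, it is obtained by moving the test functions to infinity. Here the multiplicity grows at the same time.

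Let $k_n\to\infty$ be constant multiplicities on $R$. Let $x_n$ be points off the mirrors such that the limits
$$c_\alpha=\lim_{n\to\infty}\frac{k_n}{\ip\alpha{x_n}},\qquad\alpha\in R_+,$$
exist in $\R$ and are not all zero. We put $\rho=\sum_{\alpha\in R_+}c_\alpha\alpha$, and define matrices $L(\xi)=(L_1(\xi),\dots,L_N(\xi))$ on $\C^G$ by
\begin{equation}\label{lax}
(L_j(\xi)u)_g=(g\xi)_j\,u_g+i\sum_{\alpha\in R_+}c_\alpha(g\alpha)_j\,u_{g\sigma_\alpha}.
\end{equation}
They are Hermitian for real $\xi$.

\begin{proposition}\label{trans}
For all $\xi\in\C^N$ the matrices $L_j(\xi)$ commute, and
\begin{equation}\label{sq}
\sum_jL_j(\xi)^2=\xi^2+2\sum_{\alpha\in R_+}c_\alpha^2 .
\end{equation}
Suppose that $\norm F_{p,R,k_n}\leq M$ for all $n$. Then for each $\xi\in\R^N$, every entry of the matrix function $s\mapsto F(L(\xi+s\rho))$ extends holomorphically from $\R$ to the strip $|\im s|<\tau_p$, and is bounded there by $M$.
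\end{proposition}
\begin{proof}
The distance from $x_n$ to the mirrors tends to infinity. So for $u\in C_c^\infty(\R^N;\C^G)$ and large $n$, the sets $g(x_n+\operatorname{supp}u)$ lie in distinct chambers. We define $I_nu$ on these sets by
$$I_nu(g(x_n+y))=w_{k_n}(x_n+y)^{-1/2}u_g(y),$$
and by zero elsewhere. Then $\norm{I_nu}_{2,k_n}=\norm u_2$, where $\norm\cdot_p$ is the norm of $L^p(\R^N\times G)$ for Lebesgue and counting measure. By (\ref{gauge}), $D_jI_nu=I_n\mathcal L_j^{n}u$ with
$$(\mathcal L_j^nu)_g=-i(g\nabla u_g)_j+i\sum_{\alpha\in R_+}\frac{k_n\,(g\alpha)_j}{\ip\alpha{x_n+y}}\,u_{g\sigma_\alpha}.$$
The coefficients converge in $C^\infty$ on compact sets to those of $\mathcal L_j=L_j(-i\nabla)$. Passing to the limit in $[D_i,D_j]=0$ and in the second identity of (\ref{gauge}), we get commutativity and (\ref{sq}) for real $\xi$. These are polynomial identities, so they hold on $\C^N$. By (\ref{sq}), for real $\xi$ the joint spectrum of $L(\xi)$ stays away from $0$. Thus $F(L(\xi))$ is bounded and continuous in $\xi$.

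For $a\in\R^N$, the operator $i\ip a{\mathcal L}$ is a diagonal transport operator plus a constant matrix. So $e^{it\ip a{\mathcal L}}$ preserves $C_c^\infty$ and enlarges supports by at most $|ta|$. By Duhamel's formula,
$$\big\Vert e^{i\ip aD}I_nu-I_ne^{i\ip a{\mathcal L}}u\big\Vert_{2,k_n}\leq\int_0^1\big\Vert\ip a{\mathcal L^n-\mathcal L}e^{it\ip a{\mathcal L}}u\big\Vert_2\,dt\longrightarrow0 .$$
By L\'evy's continuity theorem, the joint spectral measure of $D$ at $I_nu$ converges weakly to that of $\mathcal L$ at $u$. The limit does not charge $0$. After polarization, we obtain
$$(F(D)I_nu,I_nu')\longrightarrow(F(\mathcal L)u,u'),\qquad u,u'\in C_c^\infty(\R^N;\C^G).$$
Moreover $w_{k_n}(x_n+y)/w_{k_n}(x_n)\to e^{2\ip\rho y}$ locally uniformly. The powers of $w_{k_n}(x_n)$ cancel in the product $\norm{I_nu}_{p,k_n}\norm{I_nu'}_{p',k_n}$. Therefore
\begin{equation}\label{lim}
|(F(\mathcal L)u,u')|\leq M\big\Vert e^{(2/p-1)\ip\rho y}u\big\Vert_p\big\Vert e^{-(2/p-1)\ip\rho y}u'\big\Vert_{p'} .
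\end{equation}
By (\ref{inv}), the same holds with $p$ and $p'$ exchanged.

We finish in the manner of Clerc and Stein \cite{CS}. Let $\mu(\xi)$ be an entry of $F(L(\xi))$. For $s\in\C$, define on $C_c^\infty(\R^N)$
$$B_s=e^{-is\ip\rho y}\mu(-i\nabla)e^{is\ip\rho y}.$$
These operators commute with translations, and for real $s$ the symbol of $B_s$ is $\mu(\cdot+s\rho)$. By (\ref{lim}), on each of the lines $\im s=\pm\tau_p$ they have norm at most $M$ on $L^p$ or on $L^{p'}$, and hence on $L^2$. For test functions $u,u'$, the function $(B_su,u')$ is entire and bounded on horizontal strips. By the three lines theorem, $B_s$ has a symbol $\mu_s$ with $\norm{\mu_s}_\infty\leq M$ for $|\im s|\leq\tau_p$, and $\mu_s$ is weak-$*$ holomorphic in the open strip.

Let $\phi_\varepsilon\geq0$ be a mollifier. The functions $s\mapsto(\mu_s*\phi_\varepsilon)(\xi)$ are holomorphic and bounded by $M$ in the strip. For real $s$ they converge to $\mu(\xi+s\rho)$. Vitali's theorem completes the proof.
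\end{proof}

We first use Proposition \ref{trans} near one mirror. Let $\alpha\in R_+$ and $\nu=\alpha/\sqrt2$, and let $x_0\in\alpha^\perp$ lie on no other mirror. Take $k_n=n$ and $x_n=n^2x_0+n\nu$. Then $c_\alpha=1/\sqrt2$, the other limits vanish, and $\rho=\nu$. For $\xi'\perp\nu$, the block of (\ref{lax}) indexed by $\{1,\sigma_\alpha\}$ is
\begin{equation}\label{two}
L_j(\xi'+s\nu)=\xi'_j+\nu_j\begin{pmatrix}s&i\\-i&-s\end{pmatrix}.
\end{equation}
Its joint eigenvalues are $\xi'\pm\sqrt{1+s^2}\,\nu$.

\begin{theorem}\label{irr}
Suppose that $R\neq\emptyset$ and that $G$ acts irreducibly on $\R^N$. The following are equivalent.
\begin{itemize}
\item[(a)] For some $p\neq2$, $\norm F_{p,R,k}$ is bounded over all multiplicity functions $k\geq0$.
\item[(b)] For some $p\neq2$, $\norm F_{p,R,k}$ is bounded over all constant multiplicities $k\geq0$.
\item[(c)] For some $c>0$, $F$ has a bounded holomorphic extension to $\{\xi+i\eta;\ |\eta|<c|\xi|\}$.
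\item[(d)] For some $C$, $|\partial^\beta F(\xi)|\leq C^{|\beta|+1}\beta!\,|\xi|^{-|\beta|}$ for all $\beta$ and all $\xi\neq0$.
\end{itemize}
\end{theorem}
\begin{proof}
Cauchy's inequalities and Taylor's formula show that (c) and (d) are equivalent. By Theorem \ref{suff} and Lemma \ref{geo}(b), (c) implies (a), and (a) clearly implies (b). Assume (b), with bound $M$.

Let $Y(s)$ be the $2\times2$ matrix obtained by applying $F$ to (\ref{two}). For real $s$,
$$F(\xi'+\sqrt{1+s^2}\,\nu)=\tfrac12\tr Y(s)-i\sqrt{1+s^2}\,Y_{12}(s).$$
The map $s\mapsto\sqrt{1+s^2}$ is biholomorphic near $s=1$. By Proposition \ref{trans}, the function $z\mapsto F(\xi'+z\nu)$ therefore extends holomorphically to a disc about $\sqrt2$ whose radius depends only on $p$, with bound $3M$. By (\ref{inv}) the same is true of $F(t\,\cdot)$ for real $t\neq0$. So there is $\delta>0$ such that, for every root direction $\nu$ and every real $\xi$,
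\begin{equation}\label{line}
z\mapsto F(\xi+z\nu)\ \text{ extends to }\ |z|<\delta|\ip\xi\nu|\ \text{ with bound }3M.
\end{equation}

Fix a unit vector $\xi_0$, and let $V$ be the span of the roots not orthogonal to $\xi_0$. If $\ip\alpha{\xi_0}\neq0$, then $\alpha\in V$, so $\sigma_\alpha V=V$. If $\ip\alpha{\xi_0}=0$, then $\sigma_\alpha$ permutes the roots which span $V$. Hence $V$ is a nonzero invariant subspace, and $V=\R^N$. Choose a basis of root directions $\nu_1,\dots,\nu_N$ not orthogonal to $\xi_0$, and put
$$f(t)=F\Big(\xi_0+\varepsilon\sum_jt_j\nu_j\Big),\qquad t\in[-1,1]^N.$$
For small $\varepsilon$, (\ref{line}) shows that $f$ extends in each variable separately to $|t_j|<2$, with bound $3M$. We now use Bernstein's classical argument. The Chebyshev coefficient of $f$ of multi-index $\beta$ is at most $CM3^{-\beta_j}$ for each $j$, and so at most $CM3^{-|\beta|/N}$. Thus the Chebyshev series of $f$ converges in a fixed complex neighbourhood of the cube. Hence $F$ extends to a complex ball centred at $\xi_0$, with bound $CM$.

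The same ball works for all the functions $F(t\,\cdot)$, $t>0$. Two extensions to balls with real centres agree on their intersection. By compactness of the unit sphere, we obtain (c).
\end{proof}

Irreducibility cannot be dropped. For $G=\mathbb Z_2^N$, the discontinuous symbol $\operatorname{sgn}\xi_1$ is bounded uniformly in $k$, by Theorem \ref{suff} in dimension one. Hence so is the continuous symbol $|\xi_1|/|\xi|$, which is not analytic when $N\geq2$.

We come to the second half of the main result.

\begin{theorem}\label{nec}
Suppose that there are finite constants $M(n)$, $n\geq1$, such that $\norm F_{p,R,k}\leq M(|G|)$ for every root system $R\subset\R^N$ and every $k\geq0$. Then $F$ extends holomorphically to $\Omega_{\tau_p}$, and the extension is bounded on $\Omega_\tau$ for every $\tau<\tau_p$.
\end{theorem}
\begin{proof}
\emph{Step 1: regularization.} Put
$$F_n(\xi)=\gamma_n\int_\R\int_{O(N)}F(e^sg\xi)\,e^{-ns^2}(N+\tr g)^n\,dg\,ds,$$
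where $\gamma_n$ normalizes the measure to have mass one. Then $F_n\to F$ pointwise. By (\ref{inv}), each $F_n(tg\,\cdot)$ with $t>0$, $g\in O(N)$ satisfies the hypothesis with the same constants. Convolution with a polynomial on $O(N)$ annihilates all but finitely many spaces of spherical harmonics. Hence $F_n$ is a finite sum
\begin{equation}\label{Fn}
F_n(\zeta)=\sum_\iota f_\iota(\log r)\,Y_\iota(\zeta/r),\qquad r=\sqrt{\zeta^2},
\end{equation}
with $f_\iota$ entire and $Y_\iota$ polynomial. This formula extends $F_n$ holomorphically to $\{\re\zeta^2>0\}$.

We claim that each point of $\Omega_{\tau_p}$ has a conic neighbourhood on which the $F_n$ are uniformly bounded. The theorem follows from this claim by Montel's theorem, since for $\tau<\tau_p$ Lemma \ref{geo}(d) shows that finitely many such neighbourhoods cover $\Omega_\tau$.

Let $\zeta=\xi+i\eta\in\Omega_{\tau_p}$, with $v$ as in (\ref{Om}). Put $P=\ip\xi\eta/v+iv$. Then $\zeta^2-P^2$ is real, and (\ref{Om}) says that
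\begin{equation}\label{Pl}
\zeta^2=P^2+\lambda^2\qquad\text{with }\lambda>v/\tau_p.
\end{equation}
If $N=1$, we dilate so that $\lambda=1$. Then $\im P<\tau_p$, and $\zeta$ is an eigenvalue of (\ref{two}) at $s=P$. Proposition \ref{trans} and (\ref{Fn}) give $|F_n(\zeta)|\leq2M(2)$.

From now on $N\geq2$. We dilate so that $v<\tau_p$ and $\lambda>1$, and write $\lambda^2=1+\ell^2$ with $\ell>0$. After a rotation, $\xi$ and $\eta$ lie in the plane $\Pi$ of the first two coordinates. Put $\zeta_\pm=\zeta_1\pm i\zeta_2$. By (\ref{Pl}), $|\zeta_+\zeta_-|=|P+i\lambda|\,|P-i\lambda|$. Since $v>|\eta|$,
$$|P+i\lambda|^2+|P-i\lambda|^2=2(|\xi|^2-|\eta|^2+2v^2)>2|\zeta|^2=|\zeta_+|^2+|\zeta_-|^2.$$
Also $|P+i\lambda|>|P-i\lambda|$. It follows that $|P+i\lambda|>\max|\zeta_\pm|$. So we can fix an integer $d\geq2$ such that
\begin{equation}\label{d}
\frac\ell{2\lambda}\big(|P+i\lambda|^d-|P-i\lambda|^d\big)>\max|\zeta_\pm|^d.
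\end{equation}

\emph{Step 2: the dihedral matrices.} Identify $\Pi$ with $\C$ and put $\epsilon=e^{2\pi i/d}$. Let $G$ be the dihedral group of order $2d$ with reflections $z\mapsto\epsilon^j\bar z$, acting trivially on $\Pi^\perp$. If $\alpha$ is the root of the $j$-th reflection, then $\alpha/\ip\alpha z=2/(\bar z-\epsilon^{-j}z)$. Summing a geometric series, we have
\begin{equation}\label{sum}
\frac1d\sum_{j=0}^{d-1}\frac{\epsilon^{jm}}{\bar z-\epsilon^{-j}z}=\frac{z^m\bar z^{\,d-1-m}}{\bar z^d-z^d},\qquad0\leq m\leq d-1.
\end{equation}
In Proposition \ref{trans} take $x_n=nx_0$, where $x_0=e^{i\pi/2d}$, and $k_n=n/d$. Then $c_\alpha=1/(d\ip\alpha{x_0})$. By (\ref{sum}) with $m=0$, we have $\rho=x_0$. The identity $\sum_j\sin^{-2}(t-\pi j/d)=d^2\sin^{-2}(dt)$ gives $2\sum c_\alpha^2=1$.

Let $x_0^\perp\in\Pi$ be $x_0$ rotated by $\pi/2$. Consider the matrices $L_j$ at the point $Px_0+\ell x_0^\perp\in\C^N$. They vanish for $j>2$, and $L_1^2+L_2^2=\zeta^2$ by (\ref{sq}) and (\ref{Pl}). Put $L_+=L_1+iL_2$.

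We identify $g\in G$ with the point $z=gx_0$. The rotations correspond to the set $O_+=\{z^d=i\}$, and the reflections to $O_-=\{z^d=-i\}$. Formula (\ref{lax}) becomes
$$L_+u(z)=(P\pm i\ell)\,z\,u(z)+\frac{2i}d\sum_{j=0}^{d-1}\frac{u(\epsilon^j\bar z)}{\bar z-\epsilon^{-j}z},\qquad z\in O_\pm.$$
Let $u_m^\pm$ be the function equal to $z^m$ on $O_\pm$ and to $0$ on $O_\mp$. On the orbit we have $|z|=1$ and $\bar z^d=-z^d$. So (\ref{sum}) gives
$$L_+u_m^\pm=(P\pm i\ell)\,u_{m+1}^\pm+i\,u_{m+1}^\mp,\qquad0\leq m\leq d-1,$$
while $u_d^\pm=\pm iu_0^\pm$. Thus $L_+^d$ preserves the span of $u_0^+,u_0^-$, and acts there by the matrix
$$\begin{pmatrix}i&0\\0&-i\end{pmatrix}(P+i\Lambda)^d,\qquad\Lambda=\begin{pmatrix}\ell&1\\1&-\ell\end{pmatrix}.$$
Since $\Lambda^2=\lambda^2$, the trace of this matrix is
$$\frac{i\ell}\lambda\big((P+i\lambda)^d-(P-i\lambda)^d\big).$$
By (\ref{d}), $L_+$ has an eigenvalue of modulus greater than $\max|\zeta_\pm|$. As the $L_j$ commute, they have a joint eigenvalue $\zeta'\in\C^2\times\{0\}$ with
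\begin{equation}\label{zp}
\zeta'^2=\zeta^2,\qquad|\zeta'_+|>\max|\zeta_\pm|.
\end{equation}

\emph{Step 3: the maximum principle.} For $|\im s|<1$ we have $\re(s^2+\lambda^2)>0$. So the continuation of $s\mapsto F_n(L(sx_0+\ell x_0^\perp))$ is obtained by substituting the matrices in (\ref{Fn}), with the scalar $r=\sqrt{s^2+\lambda^2}$. At $s=P$, the resulting $2d\times2d$ matrix has the eigenvalue $F_n(\zeta')$. Since $\im P<\tau_p$, its entries are bounded by $M(2d)$, by Proposition \ref{trans}. The same applies to $F_n\circ g$. Therefore
$$|F_n(g\zeta')|\leq2d\,M(2d),\qquad g\in O(\Pi).$$
The conic $\{w\in\C^2\times\{0\};\ w^2=\zeta^2\}$ is parametrized by $w_+\in\C\setminus\{0\}$, and $F_n$ is holomorphic on it. The points $g\zeta'$ fill the two circles $|w_+|=|\zeta'_+|$ and $|w_+|=|\zeta^2|/|\zeta'_+|$. By (\ref{zp}), $\zeta$ lies between these circles. The maximum principle gives $|F_n(\zeta)|\leq2d\,M(2d)$.

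All the conditions used to choose $v$, the dilation and $d$ are strict inequalities, and $\max|\zeta_\pm|$ is a continuous function of $|\zeta|$ and $|\zeta^2|$. So the same $d$ serves in a conic neighbourhood of $\zeta$. This proves the claim.
\end{proof}

Theorems \ref{suff} and \ref{nec} together give the equivalence stated in the introduction. They do not decide the endpoint $\tau=\tau_p$. Nor do we determine the exact domain for one fixed root system, which can be smaller than $\Omega_{\tau_p}$.

We end with two applications. The first makes the main theorem and the Riesz inequalities of Amri and Sifi \cite{AS} uniform in the multiplicity.

\begin{corollary}[Multiplicity-free Riesz inequalities]
Let $1<p<\infty$ and let $\beta$ be a multi-index. There is a constant $C=C(N,p,\beta)$ such that, for all $R$, all $k\geq0$ and all $f\in\Sch$,
$$\norm{T^\beta(-\Delta_k)^{-|\beta|/2}f}_{p,k}\leq C|G|^{\tau_p/2}\norm f_{p,k}.$$
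In particular, the Riesz transforms are bounded on $L^p(m_k)$ uniformly in $k$, and
$$\norm{T_rT_sf}_{p,k}\leq C|G|^{\tau_p/2}\norm{\Delta_kf}_{p,k}.$$
\end{corollary}
\begin{proof}
By Lemma \ref{geo}(b), the symbol $(i\zeta)^\beta(\zeta^2)^{-|\beta|/2}$ is bounded and holomorphic on every $\Omega_\tau$. Apply Theorem \ref{suff}.
\end{proof}

If $\Delta_k$ is replaced by another elliptic operator, a threshold in $p$ appears.

\begin{corollary}[Elliptic estimates]
Let $\mathsf A=(a_{rs})$ be a real positive definite symmetric matrix, and let $\varkappa$ be the ratio of its smallest to its largest eigenvalue. Consider the symbol $F(\xi)=|\xi|^2/\ip{\mathsf A\xi}\xi$ of the operator $\Delta_k(\sum a_{rs}T_rT_s)^{-1}$. It is a multiplicity-free $L^p$ multiplier if $|1-2/p|<\sqrt\varkappa$, and it is not one if $|1-2/p|>\sqrt\varkappa$.
\end{corollary}
\begin{proof}
We may assume that the extreme eigenvalues are $\varkappa$ and $1$. If $\tau_p<\tau<\sqrt\varkappa$, then $\re\ip{\mathsf A\zeta}\zeta\geq(\varkappa-\tau^2)|\xi|^2$ on $\Omega_\tau$, and Theorem \ref{suff} applies.

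Suppose that $\tau_p>\sqrt\varkappa$. Let $u,u'$ be unit eigenvectors for $\varkappa$ and $1$, and put $\zeta=u+i\sqrt\varkappa\,u'$. By Lemma \ref{geo}(c), $\zeta\in\Omega_{\tau_p}$. At this point $\ip{\mathsf A\zeta}\zeta=0$ and $\zeta^2\neq0$. So $F$ has no holomorphic extension to $\Omega_{\tau_p}$, and Theorem \ref{nec} gives the conclusion.
\end{proof}

\end{document}
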